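# An almost orthogonal Jones decomposition for noncommutative martingales, and complex interpolation with $\mathcal H^c_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that $(\mathcal H_1^c,\mathcal H_\infty^c)_{\theta,p}=\mathcal H_p^c$ for column martingale Hardy spaces, and Moyart proved that this couple is $K$-closed. We prove a stronger decomposition theorem. Every martingale splits into pieces that realize its $K$-functional at all scales and have a bounded operator-valued Gram matrix. We deduce the optimal Lorentz embeddings for the complex interpolation spaces $[\mathcal H_q^c,\mathcal H_\infty^c]_\theta$. We show that these spaces differ from $\mathcal H_p^c$ in general, which answers a question of Randrianantoanina and one of Bekjan, Chen, Perrin and Yin. Finally, we characterize the interpolation functors for which Jones' theorem holds over all noncommutative probability spaces.

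## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $(\mathcal M_k)_{k\ge1}$ be a filtration with trace-preserving conditional expectations $\mathcal E_k$. For a martingale $x$ with differences $d_kx$, put
$$S(x)=\Big(\sum_k|d_kx|^2\Big)^{1/2},\qquad \kappa(t,x)=\int_0^t\mu_s(S(x))\,ds,$$
where $\mu$ is the singular value function.

For a symmetric function space $E$, let $\mathcal H_E$ be the space of martingales with $\mu(S(x))\in E$, normed by $\|\mu(S(x))\|_E$. We omit the usual superscript $c$, and write $\mathcal H_p$ and $\mathcal H_{p,s}$ when $E=L_p$ and $E=L_{p,s}$.

### Previous results

Let $0<\theta<1$ and $1/p=1-\theta$. Randrianantoanina [R, Theorem 3.5] proved that
$$(\mathcal H_1,\mathcal H_\infty)_{\theta,s}=\mathcal H_{p,s}.\tag{1.1}$$
He deduced this from an estimate of the $K$-functional of $(\mathcal H_2,\mathcal H_\infty)$ that contains an extra dual Cesàro term [R, Theorem 3.1].

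The strongest result on this couple known to me is Moyart's $K$-closedness theorem [M1]:
$$K(t,x;\mathcal H_1,\mathcal H_\infty)\le C\,\kappa(t,x).\tag{1.2}$$
It implies (1.1) and removes the Cesàro term. Moyart also treats row and mixed spaces.

For the complex method, Musat [Mu] treated the endpoint BMO, and Moyart [M2] recently extended her results for finite exponents. With the endpoint $\mathcal H_\infty$, (1.2) yields
$$\mathcal H_{p,1}\subset[\mathcal H_1,\mathcal H_\infty]_\theta\subset\mathcal H_p.\tag{1.3}$$
Problem 4.2 of [R] asks whether the second inclusion is an equality. As recorded there, the same question for conditioned Hardy spaces is [BCPY, Problem 5].

### New results

Put $\overline{\mathbb Z}=\mathbb Z\cup\{\infty\}$ and $2^\infty=\infty$.

**Theorem A.** *There is an absolute constant $C$ such that every martingale $x$ with $S(x)\in L_1(\mathcal M)+\mathcal M$ has a decomposition*
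$$x=\sum_{j\in\overline{\mathbb Z}}\lambda_ja_j,\qquad \lambda_j\ge0,\quad a_j\in\mathcal H_\infty,$$
*absolutely convergent in $\mathcal H_1+\mathcal H_\infty$, with the following properties.*

*(i) $\|a_j\|_{\mathcal H_1}\le2^j$.*

*(ii) The Gram matrix $\big[\sum_k(d_ka_i)^*d_ka_j\big]_{i,j}$ has operator norm at most $1$. In particular, for all scalars $c_j$,*
$$\Big\|\sum_jc_ja_j\Big\|_{\mathcal H_\infty}\le\Big(\sum_j|c_j|^2\Big)^{1/2}.\tag{1.4}$$

*(iii) For every $t>0$,*
$$\kappa(t,x)\le K(t,x;\mathcal H_1,\mathcal H_\infty)\le\sum_j\lambda_j\min(2^j,t)\le C\,\kappa(t,x).$$

If (ii) is weakened to the $\ell_1$-estimate $\|\sum c_ja_j\|_{\mathcal H_\infty}\le\sum|c_j|$, the statement is equivalent to (1.2); see Step 1 of Section 5. The improvement is the passage from $\ell_1$ to $\ell_2$. The exponent $2$ is optimal (Section 6), and the improvement does not follow formally from $K$-closedness (Section 8).

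**Theorem B.** *Let $1\le q<\infty$ and $0<\theta<1$, and put*
$$\frac1p=\frac{1-\theta}q,\qquad \frac1r=\frac1p+\frac\theta2 .$$

*(a) For every filtration, with constants depending only on $q$ and $\theta$,*
$$\mathcal H_{p,r}\subset[\mathcal H_q,\mathcal H_\infty]_\theta\subset\mathcal H_p .$$

*(b) For the dyadic filtration on $[0,1)$ and $1\le s\le\infty$,*
$$\mathcal H_{p,s}\subset[\mathcal H_q,\mathcal H_\infty]_\theta\iff s\le r,\qquad [\mathcal H_q,\mathcal H_\infty]_\theta\subset\mathcal H_{p,s}\iff s\ge p.$$

*(c) There are two dyadic martingales with the same square function, exactly one of which belongs to $[\mathcal H_q,\mathcal H_\infty]_\theta$. Hence this space is not $\mathcal H_E$ for any symmetric space $E$.*

For $q=1$, part (a) raises the Lorentz index in (1.3) from $1$ to the optimal value $2p/(p+1)$. For dyadic martingales the column, row and conditioned square functions coincide. So both problems quoted above have negative answers, as does the version for mixed Hardy spaces mentioned in [R].

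The last theorem says exactly which interpolation methods can replace the real method in (1.1) when $\tau(1)=1$. Let $\ell_q^\alpha$ be the sequence space with norm $\|(2^{j\alpha}c_j)_j\|_{\ell_q}$. For $c=(c_j)_{j\le0}$, put
$$\Sigma(c)=\Big(\sum_{j\le0}|c_j|^2\,1_{(0,2^j)}\Big)^{1/2}.$$

**Theorem C.** *Let $\mathcal F$ be an exact interpolation functor on Banach couples, and let $E=\mathcal F(L_1(0,\infty),L_\infty(0,\infty))$. The following are equivalent.*

*(a) $\mathcal F(\mathcal H_1,\mathcal H_\infty)=\mathcal H_E$ for every filtration of every $(\mathcal M,\tau)$ with $\tau(1)=1$, with equivalence constants depending only on $\mathcal F$.*

*(b) $\mathcal F(\mathcal H_1,\mathcal H_\infty)=\mathcal H_E$ for the dyadic filtration on $[0,1)$.*

*(c) Every sequence $c=(c_j)_{j\le0}$ with $\Sigma(c)\in E$ belongs to $\mathcal F(\ell_1^1,\ell_2)$.*

The row versions follow by taking adjoints. No positive result is claimed here for mixed spaces.

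### Method and credit

The main new step is Proposition 4.2, an orthogonalization procedure that preserves the martingale property. Several ingredients are borrowed.

- Section 3 uses Cuculescu's projections [C] and the two-step truncation of [R].
- Lemma 4.1 uses the classical rank-one modification of a Cholesky factorization [GGMS]. Its telescoping product is inspired by Jones' solution of the $\bar\partial$ problem [J].
- Multiplying two $L_2$ errors to obtain an $L_1$ error is a device of Bourgain and Kislyakov for analytic Hardy spaces; see [K].
- The choice of scales in Section 5 is of the kind used to prove $K$-divisibility [BK].

## 2. Notation

Let $\mathcal N=\mathcal M\bar\otimes B(\ell_2)$, with the tensor product trace, still denoted by $\tau$. A *column* is an element $v=\sum_kv_k\otimes e_{k1}$ of $L_1(\mathcal N)+\mathcal N$. We multiply columns as rectangular matrices, so that $v^*w=\sum_kv_k^*w_k$ and $vw^*=[v_kw_l^*]_{k,l}$. We write $v^{(n)}=(v_1,\dots,v_n,0,\dots)$.

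The quantity $\kappa(t,v)=\int_0^t\mu_s(v)\,ds$ is the $K$-functional of $(L_1(\mathcal N),\mathcal N)$; see [FK]. It is a norm in $v$, and $\kappa(t,v)/t$ is nonincreasing in $t$. For a projection $e\in\mathcal M$ of finite trace,
$$\|ve\|_1\le\kappa(\tau(e),v).\tag{2.1}$$

From now on **we identify a martingale with the column of its differences**. Put $\mathcal E_0=0$ and $\Delta_k=\mathrm{id}-\mathcal E_{k-1}$. A martingale is thus a column $x$ with $\mathcal E_kx_k=x_k$ and $\mathcal E_{k-1}x_k=0$, and $\|x\|_{\mathcal H_p}=\|x\|_p$. It has *length $N$* if $x=x^{(N)}$. The space $\mathcal H_\infty$ is weak\*-closed in $\mathcal N$.

For a family of bounded columns $b_j=(b_{j,k})_k$, let $[b_j]$ be the matrix whose $j$-th column is $b_j$. Its operator norm satisfies
$$\|[b_j]\|^2=\Big\|\sum_jb_jb_j^*\Big\|=\big\|[b_i^*b_j]_{i,j}\big\|.$$
For infinite families, these quantities are suprema over finite subfamilies. Property (ii) of Theorem A says that $\|[a_j]\|\le1$.

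## 3. Stopping

Let $v$ be a column and $\lambda>0$. Put $B_k=\sum_{l\le k}|v_l|^2$ and $q_0=1$. Define
$$p_k=1_{(\lambda^2,\infty)}(q_{k-1}B_kq_{k-1}),\qquad q_k=q_{k-1}-p_k,\qquad v^\sharp=(v_kq_{k-1})_k .$$
We call this *stopping $v$ at level $\lambda$*. The projection $q_k$ belongs to every unital von Neumann subalgebra with which $v_1,\dots,v_k$ are affiliated. In particular, if $v$ is a martingale, then $v^\sharp$ is a sequence of martingale differences.

**Lemma 3.1.** *With this notation:*

*(a) $\|v_kq_k\|_\infty\le\lambda$.*

*(b) $\|v^\sharp\|_\infty^2\le\lambda^2+\sup_k\|v_k\|_\infty^2$.*

*(c) $\tau(1-q_n)\le\lambda^{-2}\sum_{k\le n}\|v_k\|_2^2$.*

*(d) If $t>0$ and $\kappa(t,v)\le\lambda t$, then $\sum_k\|v_kp_k\|_1\le\lambda t$ and $\|v-v^\sharp\|_1\le2\lambda t$.*

*Proof.* By construction,
$$q_kB_kq_k\le\lambda^2q_k,\qquad p_kB_kp_k\ge\lambda^2p_k,\qquad p_kB_kq_k=0.$$
The first relation gives (a). The second gives
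$$\lambda^2\tau(1-q_n)\le\sum_{k\le n}\tau(p_kB_np_k)\le\tau(B_n),$$
which is (c).

Comparing entries, we have
$$(v^\sharp)^{(n)}=\sum_{k\le n}v^{(k)}p_k+v^{(n)}q_n.\tag{3.1}$$
The summands have mutually orthogonal ranges. Indeed, if $m\ge k$ and $e\le q_k$ is a projection, then $(v^{(k)}p_k)^*v^{(m)}e=p_kB_ke=0$. Hence
$$|(v^\sharp)^{(n)}|^2=\sum_{k\le n}p_kB_kp_k+q_nB_nq_n.$$
Since $p_k\le q_{k-1}$, we have $p_kB_kp_k\le(\lambda^2+\|v_k\|_\infty^2)p_k$. This proves (b).

Now assume $\kappa(t,v)\le\lambda t$. Then $\mu_t(v^{(k)}q_{k-1})\le\mu_t(v)\le\lambda$, so each $p_k$ has finite trace. Let $v^{(k)}p_k=u_k|v^{(k)}p_k|$ be the polar decomposition. The column $u_k$ is supported in the first $k$ rows, and $u_k^*u_k=p_k$. By the orthogonality of the ranges, $u=\sum_{k\le n}u_k$ is a partial isometry. With $s=\tau(1-q_n)<\infty$, (2.1) gives
$$\sum_{k\le n}\|v^{(k)}p_k\|_1=\sum_{k\le n}\tau(u_k^*vp_k)=\tau\big(u^*v(1-q_n)\big)\le\kappa(s,v).\tag{3.2}$$

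If $s>0$, the left side is strictly larger than $\lambda s$, by the definition of the $p_k$. If $s>t$, the right side is at most $\lambda s$. Hence $s\le t$.

Thus $q=\bigwedge_nq_n$ satisfies $\tau(1-q)\le t$, and (3.2) gives $\sum_k\|v^{(k)}p_k\|_1\le\lambda t$. This implies the first inequality in (d). The second follows from (2.1) and the entrywise identity
$$v-v^\sharp=v(1-q)-\sum_kv^{(k)}p_k.\qquad\square$$

The next lemma is Moyart's theorem (1.2), with the constant $20$. We include the short proof to keep the paper self-contained.

**Lemma 3.2.** *If $x$ is a martingale, $\lambda,t>0$ and $\kappa(t,x)\le\lambda t$, then there is a martingale $z$ with $\|z\|_\infty\le6\lambda$ and $\|x-z\|_1\le14\lambda t$.*

*Proof.* Stop $x$ at level $\lambda$, and put
$$\beta_k=\Delta_k(x_kq_k)=x_k^\sharp-\Delta_k(x_kp_k).$$
By Lemma 3.1, $\beta$ is a martingale with $\|\beta_k\|_\infty\le2\lambda$ and $\|x-\beta\|_1\le4\lambda t$. Hence $\kappa(t,\beta)\le5\lambda t$. Let $z$ be $\beta$ stopped at level $5\lambda$. Then $\|z\|_\infty^2\le29\lambda^2$ and $\|\beta-z\|_1\le10\lambda t$. $\square$

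## 4. Orthogonalizing martingales

**Lemma 4.1.** *Let $g_1,\dots,g_n$ be martingales of length $N$, and let $M>0$. Assume that*
$$\|g_j\|_\infty\le M\ \text{ for all }j,\qquad \sum_jg_{j,k}g_{j,k}^*\le M^2\ \text{ for all }k.$$
*Then there are matrices $\Phi_1,\dots,\Phi_n\in M_N(\mathcal M)$, each mapping bounded martingales of length $N$ to martingales, such that*
$$\|\Phi_j\|_\infty\le\sqrt2,\qquad \|[\Phi_jg_j]\|\le2M,\qquad \|1-\Phi_j\|_2^2\le M^{-2}\sum_{i<j}\|g_i\|_2^2 .$$

*Proof.* By homogeneity, assume $M=1/2$.

*One step.* Let $g$ be a martingale of length $N$ with $\|g\|_\infty\le1/2$, and denote its entries by $\gamma_1,\dots,\gamma_N$. Let $D=\operatorname{diag}(D_1,\dots,D_N)$, where $D_k\in\mathcal M_k$ and
$$\tfrac12+2\gamma_k\gamma_k^*\le D_k\le1.\tag{4.1}$$
Put $R_0=1$ and
$$R_k=1-\sum_{l\le k}\gamma_l^*D_l^{-1}\gamma_l,\qquad D_k'=D_k-\gamma_kR_{k-1}^{-1}\gamma_k^* .$$
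These operators belong to $\mathcal M_k$ and satisfy
$$\tfrac12\le R_k\le1,\qquad \tfrac12\le D_k-2\gamma_k\gamma_k^*\le D'_k\le D_k.\tag{4.2}$$

Let $c_l=-R_{l-1}^{-1}\gamma_l^*(D_l')^{-1}\in\mathcal M_l$. The Woodbury inversion formula for $R_l=R_{l-1}-\gamma_l^*D_l^{-1}\gamma_l$ gives
$$R_l^{-1}-R_{l-1}^{-1}=R_{l-1}^{-1}\gamma_l^*(D_l')^{-1}\gamma_lR_{l-1}^{-1}=c_lD_l'c_l^*.$$
Therefore $\sum_{l<m}c_lD'_lc_l^*=R_{m-1}^{-1}-1$.

Let $L$ be the lower triangular matrix with $L_{kk}=1$ and $L_{kl}=\gamma_kc_l$ for $l<k$. Let $D'=\operatorname{diag}(D_k')$. For $k>m$,
$$(LD'L^*)_{km}=\gamma_k(R_{m-1}^{-1}-1)\gamma_m^*+\gamma_kc_mD'_m=-\gamma_k\gamma_m^*.$$
On the diagonal,
$$(LD'L^*)_{kk}=\gamma_k(R_{k-1}^{-1}-1)\gamma_k^*+D_k'=D_k-\gamma_k\gamma_k^*.$$
Thus
$$D=gg^*+LD'L^*.\tag{4.3}$$

If $v$ is a bounded martingale of length $N$, then
$$(Lv)_k=v_k+\gamma_k\sum_{l<k}c_lv_l .$$
The last sum belongs to $\mathcal M_{k-1}$, and it is zero for $k=1$. So $Lv$ is a martingale.

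*Iteration.* Start with $D^1=\Phi_1=1$. Apply the step to $D^j$ and $g_j$, call the resulting matrices $D^{j+1}$ and $L_j$, and put $\Phi_{j+1}=\Phi_jL_j$. By (4.2) and induction,
$$1-2\sum_{i<j}g_{i,k}g_{i,k}^*\le D_k^j\le1.\tag{4.4}$$
Since $\sum_ig_{i,k}g_{i,k}^*\le1/4$, condition (4.1) holds at every step.

Each $\Phi_j$ preserves martingales and is lower triangular with diagonal entries $1$. Telescoping (4.3) gives
$$\Phi_jD^j\Phi_j^*+\sum_{i<j}(\Phi_ig_i)(\Phi_ig_i)^*=1\qquad(1\le j\le n+1).\tag{4.5}$$
Taking $j=n+1$ gives $\|[\Phi_ig_i]\|\le1$. Since $D^j\ge1/2$, we also get $\|\Phi_j\|_\infty\le\sqrt2$.

Finally, the $k$-th diagonal entry of (4.5), together with (4.4), gives
$$\tfrac12\sum_{l<k}(\Phi_j)_{kl}(\Phi_j)_{kl}^*\le1-D_k^j\le2\sum_{i<j}g_{i,k}g_{i,k}^*.$$
Taking traces and summing over $k$, we obtain $\|1-\Phi_j\|_2^2\le4\sum_{i<j}\|g_i\|_2^2$. $\square$

In the next proposition it is essential that the error in the $j$-th martingale is controlled by the preceding ones only.

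**Proposition 4.2.** *Let $I\subset\mathbb Z$, and let $(u_j)_{j\in I}$ be martingales in $\mathcal H_2$ with $\|u_j\|_\infty\le1$. Assume that $\sigma_j=\sum_{i\in I,\,i<j}\|u_i\|_2^2$ is finite for every $j\in I$. Then there are martingales $b_j$ with*
$$\|[b_j]\|\le32,\qquad \|u_j-b_j\|_1\le9\sigma_j\quad(j\in I).$$

*Proof.* Assume first that $I=\{1,\dots,n\}$ and that all $u_j$ have length $N$.

*Step 1: arranging the hypotheses of Lemma 4.1.* Fix $k$. Stop the column $(u_{1,k}^*,\dots,u_{n,k}^*)$, whose entries lie in $\mathcal M_k$, at level $1$. Denote the resulting projection $q_{j-1}$ by $f_{j,k}\in\mathcal M_k$. Lemma 3.1(b) and (c) give
$$\sum_jf_{j,k}u_{j,k}u_{j,k}^*f_{j,k}\le2,\qquad \tau(1-f_{j,k})\le\sum_{i<j}\|u_{i,k}\|_2^2 .$$

Define martingales $v_j$ by $v_{j,k}=\Delta_k(f_{j,k}u_{j,k})$. The map $\mathcal E_{k-1}$ is completely contractive on $\mathcal M$, and $\Delta_k$ is contractive on $L_2$. Hence
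$$\sum_jv_{j,k}v_{j,k}^*\le8,\qquad \|v_{j,k}\|_\infty\le2,\qquad \|v_j\|_2\le\|u_j\|_2 .$$
Moreover,
$$\|u_j-v_j\|_1\le\sum_k\big\|\Delta_k\big((1-f_{j,k})u_{j,k}\big)\big\|_1\le2\sigma_j .$$

If $\sigma_j=0$, put $g_j=v_j=u_j$. Otherwise $\kappa(\sigma_j,v_j)\le3\sigma_j$, and we let $g_j$ be $v_j$ stopped at level $3$. Lemma 3.1 then gives $\|g_j\|_\infty^2\le13$ and $\|v_j-g_j\|_1\le6\sigma_j$. In both cases $g_{j,k}g_{j,k}^*\le v_{j,k}v_{j,k}^*$. Therefore
$$\|g_j\|_\infty\le4,\qquad\sum_jg_{j,k}g_{j,k}^*\le16,\qquad\|g_j\|_2\le\|u_j\|_2,\qquad\|u_j-g_j\|_1\le8\sigma_j .$$

*Step 2: applying Lemma 4.1 twice.* Apply Lemma 4.1 to $(g_j)$ with $M=4$. It gives matrices $\Phi_j$ with
$$\|[\Phi_jg_j]\|\le8,\qquad\|1-\Phi_j\|_2^2\le\sigma_j/16.$$

Put $h_j=(1-\Phi_j)g_j$. Since $\|1-\Phi_j\|_\infty\le3$, these martingales satisfy $\|h_j\|_\infty\le12$ and $\|h_j\|_2\le3\|u_j\|_2$. Each row of the matrix $[h_j]=[g_j]-[\Phi_jg_j]$ has norm at most $4+8=12$. So Lemma 4.1 applies to $(h_j)$ with $M=12$. It gives matrices $\Psi_j$ with
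$$\|[\Psi_jh_j]\|\le24,\qquad\|1-\Psi_j\|_2^2\le\sigma_j/16.$$

The martingales $b_j=\Phi_jg_j+\Psi_jh_j$ satisfy $\|[b_j]\|\le32$. By Hölder's inequality,
$$\|g_j-b_j\|_1=\|(1-\Psi_j)(1-\Phi_j)g_j\|_1\le\|1-\Psi_j\|_2\,\|1-\Phi_j\|_2\,\|g_j\|_\infty\le\sigma_j/4 .$$
Hence $\|u_j-b_j\|_1\le9\sigma_j$.

*Step 3: the general case.* Apply the finite case to the martingales $u_j^{(N)}$ with $j\in I$ and $|j|\le N$, obtaining $b_j^N$. Let $b_j\in\mathcal H_\infty$ be the weak\* limit of $b_j^N$ along a fixed free ultrafilter on $\mathbb N$. We have $u_j^{(N)}\to u_j$ weak\*. The operator norm of a matrix is weak\* lower semicontinuous, and so is
$$\|v\|_1=\sup\{|\tau(yv)|:\ y\in L_1(\mathcal N)\cap\mathcal N,\ \|y\|_\infty\le1\}.$$
Both estimates therefore pass to the limit. $\square$

## 5. Proof of Theorem A

We may assume $x\ne0$. Put $f=\mu(x)$ and $f(\infty)=\lim_{s\to\infty}f(s)$.

### Step 1: a lacunary decomposition

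For $m\in\mathbb Z$, let
$$\delta_m=\int_0^\infty(f(s)-2^m)_+\,ds\in[0,\infty].$$
This sequence is nonincreasing and tends to $0$ as $m\to\infty$. If $\delta_m=\infty$, then $2^m\le f(\infty)$. For all $t>0$,
$$\min(\delta_m,2^mt)\le\kappa(t,x)\le\delta_m+2^mt.\tag{5.1}$$
For the first inequality, note that either $f(t)\ge2^m$, or $(f-2^m)_+$ is supported in $(0,t)$.

There are martingales $z_m$ with
$$\|z_m\|_\infty\le12\cdot2^m,\qquad\|x-z_m\|_1\le28\,\delta_m.\tag{5.2}$$
If $0<\delta_m<\infty$, apply Lemma 3.2 with $t=2^{-m}\delta_m$ and $\lambda=2^{m+1}$, which (5.1) allows. Take $z_m=x$ if $\delta_m=0$, and $z_m=0$ if $\delta_m=\infty$. Also put $z_{-\infty}=0$.

Consider the sets
$$J_n=\{m:2^n\le\delta_m<2^{n+1}\}\quad(n\in\mathbb Z),\qquad J_\infty=\{m:\delta_m=\infty\}.$$
The nonempty ones are intervals of integers, bounded above, and they partition $\{m:\delta_m>0\}$. For $J_n\neq\emptyset$, put
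$$m_n=\max J_n,\qquad y_n=z_{m_n+1}-z_{\inf J_n}.$$
Put $y_n=0$ if $J_n=\emptyset$. By (5.2), in the norm of $\mathcal H_1+\mathcal H_\infty$ we have $z_m\to x$ as $m\to\infty$ and $z_m\to0$ as $m\to-\infty$. So the series $\sum_{n\in\overline{\mathbb Z}}y_n$ telescopes to $x$.

We have $\|y_\infty\|_\infty\le24f(\infty)$. For finite $n$ with $J_n\ne\emptyset$, (5.2) gives
$$\|y_n\|_\infty\le36\cdot2^{m_n},\qquad\|y_n\|_1\le84\cdot2^n .$$
When $\inf J_n=-\infty$, the second estimate uses $\|x\|_1=\lim_{m\to-\infty}\delta_m\le2^{n+1}$.

For these finite $n$, put $\alpha_n=2^{m_n}$ and $t_n=2^{n-m_n}$. By (5.1), each number
$$\alpha_n\min(t_n,t)=\min(2^n,2^{m_n}t)$$
is at most $\kappa(t,x)$. The terms with $t_n\le t$ are distinct powers of $2$, and the others are $t$ times distinct powers of $2$. Hence
$$\sum_n\alpha_n\min(t_n,t)\le4\kappa(t,x).\tag{5.3}$$

Relabel these indices, in increasing order, by an interval $I\subset\mathbb Z$, possibly empty. Since $m_n$ is strictly decreasing,
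$$\alpha_{n+1}\le\alpha_n/2,\qquad t_{n+1}\ge4t_n.\tag{5.4}$$

Call a family of martingales $(u_n)_{n\in I}$ *admissible* if $\|u_n\|_\infty\le1$ and $\|u_n\|_1\le t_n$. By (5.3), for every admissible family the series $\sum\alpha_nu_n$ converges absolutely in $\mathcal H_1+\mathcal H_\infty$, and its sum has norm at most $4\kappa(1,x)$. We have shown that
$$x=y_\infty+84\sum_{n\in I}\alpha_nu_n\quad\text{for some admissible family }(u_n).\tag{5.5}$$

### Step 2: orthogonalizing and shifting the errors

We claim that every admissible family $(u_n)$ satisfies
$$\sum_n\alpha_nu_n=\sum_n\alpha_nb_n+\frac12\sum_n\alpha_nu'_n,\tag{5.6}$$
where $(u_n')$ is admissible and the $b_n$ are martingales with $\|[b_n]\|\le85$ and $\|b_n\|_1\le2t_n$.

Note that $\|u_n\|_2^2\le\|u_n\|_1\|u_n\|_\infty\le t_n$. Apply Proposition 4.2 separately to each residue class of $I$ modulo $7$. The resulting martingales satisfy $\|[b_n]\|\le32\sqrt7\le85$.

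Let $e_n=u_n-b_n$. If $n-7\notin I$, then $n$ is the first element of its class, so $e_n=0$. Otherwise, by (5.4),
$$\|e_n\|_\infty\le33,\qquad\|e_n\|_1\le9\sum_{l\ge1,\ n-7l\in I}t_{n-7l}\le18\,t_{n-7}\le t_n .$$
In particular $\|b_n\|_1\le2t_n$.

Put $u'_n=2(\alpha_{n+7}/\alpha_n)\,e_{n+7}$ if $n+7\in I$, and $u_n'=0$ otherwise. Since $2\alpha_{n+7}/\alpha_n\le1/64$, the family $(u_n')$ is admissible. Identity (5.6) holds by construction, and the claim is proved.

### Step 3: iteration

Apply (5.6) repeatedly, starting from the family in (5.5). This produces families $(b_n^l)_n$ for $l=0,1,\dots$. The remainder after $l$ steps has norm at most $2^{-l}\cdot4\kappa(1,x)$.

Put $w_n=\sum_{l\ge0}2^{-l}b_n^l$. By (5.3), the double series converges absolutely, and
$$x=y_\infty+84\sum_n\alpha_nw_n,\qquad\|[w_n]\|\le170,\qquad\|w_n\|_1\le4t_n .$$

The $t_n$ are distinct powers of $2$. Define the decomposition as follows.

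- If $2^j=t_n$, put $a_j=w_n/200$ and $\lambda_j=16800\,\alpha_n$.
- If $f(\infty)>0$, put $\lambda_\infty=48f(\infty)$ and $a_\infty=y_\infty/\lambda_\infty$.
- All other $a_j$ and $\lambda_j$ are zero.

Then $x=\sum\lambda_ja_j$ and (i) holds. Property (ii) follows from
$$\|[a_j]\|^2\le(170/200)^2+1/4<1.$$
The last inequality in (iii) holds with $C=10^5$, by (5.3) and $tf(\infty)\le\kappa(t,x)$. The first is immediate. The middle one holds because $K(t,a_j;\mathcal H_1,\mathcal H_\infty)\le\min(2^j,t)$. $\square$

## 6. Proof of Theorem B

We use the classical identities
$$[\ell_q^{1/q},\ell_2]_\theta=\ell_r^{1/p},\qquad[\ell_q^{1/q},\ell_\infty]_\theta=\ell_p^{1/p};\tag{6.1}$$
see [BL, Theorems 5.5.3 and 5.1.1].

We also use an elementary estimate. For a sequence $c$, let $G_c=\sum_j|c_j|1_{(0,2^j)}$, a nonincreasing function. Writing
$$G_c=\sum_{i\ge0}\sum_j|c_j|1_{[2^{j-i-1},2^{j-i})}$$
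and applying the triangle inequality in $i$, we get
$$\|G_c\|_q\le(2^{1/q}-1)^{-1}\|c\|_{\ell_q^{1/q}}.\tag{6.2}$$

**Proof of (a).** The second inclusion follows from $[L_q(\mathcal N),\mathcal N]_\theta=L_p(\mathcal N)$.

Let $x\in\mathcal H_{p,r}$, and decompose it by Theorem A. Since $\kappa(t,x)/t\to0$ as $t\to\infty$, we have $\lambda_\infty=0$. Define
$$Tc=\sum_{j\in\mathbb Z}c_ja_j.$$
By (1.4), $T:\ell_2\to\mathcal H_\infty$ is a contraction. For finitely supported $c$,
$$\kappa(t,Tc)\le\sum_j|c_j|\min(2^j,t)=\int_0^tG_c(s)\,ds\qquad(t>0).$$
This submajorization gives $\|Tc\|_q\le\|G_c\|_q$. By (6.2), $T:\ell_q^{1/q}\to\mathcal H_q$ is bounded.

By (iii), $\lambda_j\le C2^{-j}\kappa(2^j,x)$. Since $x=T\lambda$, interpolation and (6.1) give
$$\|x\|_{[\mathcal H_q,\mathcal H_\infty]_\theta}\lesssim\|\lambda\|_{\ell_r^{1/p}}\lesssim\Big(\int_0^\infty\big(t^{1/p-1}\kappa(t,x)\big)^r\,\frac{dt}t\Big)^{1/r}\lesssim\|x\|_{p,r}.$$
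The last step is Hardy's inequality, which applies because $p>1$. $\square$

**Two systems of Haar functions.** Now take the dyadic filtration on $[0,1)$, with $\mathcal M_1$ trivial. Let $h_Q$ be the Haar function of a dyadic interval $Q$, normalized by $|h_Q|=1_Q$. A dyadic martingale is a formal series $x=\xi_0+\sum_Q\xi_Qh_Q$, and
$$S(x)^2=|\xi_0|^2+\sum_Q|\xi_Q|^21_Q .$$

For sequences indexed by $j\le0$, define
$$Uc=\sum_{j\le0}c_jh_{[0,2^j)},\qquad U'c=\sum_{j\le0}c_jh_{[2^{j-1},2^j)},\qquad Vx=(\xi_{[0,2^j)})_{j\le0}.$$
Then $VU=\mathrm{id}$, $S(Uc)=\Sigma(c)$ and $\Sigma(Vx)\le S(x)$. Also,
$$\|\Sigma(c)\|_\infty=\|c\|_{\ell_2},\qquad\sum_j|c_j|1_{[2^{j-1},2^j)}\le\Sigma(c)\le G_c .$$
Together with (6.2), this shows that
$$U:(\ell_q^{1/q},\ell_2)\to(\mathcal H_q,\mathcal H_\infty)\quad\text{and}\quad V:(\mathcal H_q,\mathcal H_\infty)\to(\ell_q^{1/q},\ell_2)\tag{6.3}$$
are bounded maps of couples.

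The intervals occurring in $U'$ are disjoint, so $U':(\ell_q^{1/q},\ell_\infty)\to(\mathcal H_q,\mathcal H_\infty)$ is bounded too. Put $X=[\mathcal H_q,\mathcal H_\infty]_\theta$. By (6.1),
$$\|Uc\|_X\approx\|c\|_{\ell_r^{1/p}},\qquad\|U'c\|_X\lesssim\|c\|_{\ell_p^{1/p}},\tag{6.4}$$
and $Uc\in X$ if and only if $c\in\ell_r^{1/p}$.

**Proof of (b).** The conditions are sufficient by (a) and the monotonicity of the Lorentz scale. By the closed graph theorem, either inclusion is bounded if it holds.

Take $c_j=2^{-j/p}$ for $-N<j\le0$, and $c_j=0$ otherwise. For $0<u<1$,
$$S(Uc)(u)\approx\min(u^{-1/p},2^{N/p}),\qquad S(U'c)(u)\approx u^{-1/p}\,1_{[2^{-N},1)}(u).$$
Both functions have $L_{p,s}$-norm comparable to $N^{1/s}$, uniformly in $N$. By (6.4),
$$\|Uc\|_X\approx N^{1/r},\qquad \|U'c\|_X\lesssim N^{1/p}.$$
Letting $N\to\infty$, we see that $\mathcal H_{p,s}\subset X$ forces $s\le r$, and that $X\subset\mathcal H_{p,s}$ forces $s\ge p$. $\square$

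**Proof of (c).** Let $c_j=2^{-j/p}(1-j)^{-1/r}$ for $j\le0$. Since $r<p$, we have $c\in\ell_p^{1/p}\setminus\ell_r^{1/p}$. Thus
$$x=Uc=\sum_{n\ge0}\frac{2^{n/p}}{(n+1)^{1/r}}\,h_{[0,2^{-n})}$$
belongs to $\mathcal H_p$, by (6.2) with exponent $p$, but not to $X$.

The function $S(x)$ takes a constant value $c_j'$ on each interval $[2^{j-1},2^j)$. Since $S(x)\in L_p$, we have $c'\in\ell_p^{1/p}$. Hence $x'=U'c'$ belongs to $X$, and $S(x')=S(x)$. $\square$

**Optimality of the exponent in (1.4).** Suppose Theorem A held for dyadic martingales with (ii) replaced by an upper $\ell_\rho$-estimate, for some $\rho>2$. The proof of (a) would then give $\mathcal H_{p,s}\subset X$ with $1/s=1/p+\theta/\rho$. This $s$ exceeds $r$, which contradicts (b).

## 7. Proof of Theorem C

We use two standard facts.

- If $g\in E$ and $f$ is submajorized by $g$, then $f\in E$ and $\|f\|_E\le\|g\|_E$. This is Calderón's theorem; see [BS, Chapter 3].
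- $\mathcal F(L_1(\mathcal N),\mathcal N)=E(\mathcal N)$ with equal norms [DDP].

The second fact shows that $\mathcal F(\mathcal H_1,\mathcal H_\infty)\subset\mathcal H_E$ contractively, for every filtration.

**(a)$\Rightarrow$(b)** is trivial.

**(b)$\Rightarrow$(c).** If $\Sigma(c)\in E$, then $Uc\in\mathcal H_E=\mathcal F(\mathcal H_1,\mathcal H_\infty)$. By (6.3) with $q=1$, the sequence $c=VUc$ belongs to $\mathcal F(\ell_1^1,\ell_2)$.

**(c)$\Rightarrow$(a).** The map $U$ identifies $\{c:\Sigma(c)\in E\}$ with a closed subspace of the dyadic space $\mathcal H_E$. So the closed graph theorem gives a constant $C_{\mathcal F}$ with
$$\|c\|_{\mathcal F(\ell_1^1,\ell_2)}\le C_{\mathcal F}\|\Sigma(c)\|_E .$$

Let $\tau(1)=1$ and $x\in\mathcal H_E$, and decompose $x$ by Theorem A. By (iii) with $t=1$, the sum $\Lambda=\sum_{0\le j\le\infty}\lambda_j$ is finite. Merge all terms with $0\le j\le\infty$ into a single term of index $0$. Its coefficient is $\Lambda$, and its martingale is $\Lambda^{-1}\sum_{0\le j\le\infty}\lambda_ja_j$, or zero if $\Lambda=0$.

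Estimate (1.4) is preserved, since the vector $(\lambda_j/\Lambda)_{0\le j\le\infty}$ has $\ell_2$-norm at most $1$. Property (i) is preserved, since $\|\cdot\|_{\mathcal H_1}\le\|\cdot\|_{\mathcal H_\infty}$. The sum in (iii) does not increase.

We may therefore assume that $x=T\lambda$, where $Tc=\sum_{j\le0}c_ja_j$ is a contraction from $(\ell_1^1,\ell_2)$ to $(\mathcal H_1,\mathcal H_\infty)$. By (iii), $G_\lambda$ is submajorized by $C\mu(x)$. Since $\Sigma(\lambda)\le G_\lambda$,
$$\|x\|_{\mathcal F(\mathcal H_1,\mathcal H_\infty)}\le\|\lambda\|_{\mathcal F(\ell_1^1,\ell_2)}\le C_{\mathcal F}\|\Sigma(\lambda)\|_E\le C\,C_{\mathcal F}\|x\|_{\mathcal H_E}.\qquad\square$$

## 8. $K$-closedness alone does not suffice

We construct a $K$-closed subcouple of $(L_1,L_\infty)$ for which the index $1$ in the analogue of (1.3) cannot be raised.

Let $(\varepsilon_j)_{j\ge1}$ be independent symmetric signs on a probability space $\Omega$. Put $\omega_j=2^{-j^2}$ and $f_j=\varepsilon_j\otimes1_{(0,\omega_j)}$. For $f=\sum c_jf_j$ with $\sum|c_j|\omega_j<\infty$, we claim that
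$$\kappa(t,f)\le\sum_j|c_j|\min(\omega_j,t)\le5\,\kappa(t,f),\tag{8.1}$$
where $\kappa(t,f)=K(t,f;L_1,L_\infty)$.

The first inequality is clear. Both sides of the second are constant for $t\ge\omega_1$, so assume $\omega_{n+1}<t\le\omega_n$. For $u<\omega_j$ we have $\int_\Omega|f(\cdot,u)|\ge|c_j|$. Integrating over $\Omega\times(0,t)$ therefore gives
$$\kappa(t,f)\ge t|c_n|,\qquad\kappa(t,f)\ge\sum_{j>n}|c_j|(\omega_j-\omega_{j+1})\ge\tfrac12\sum_{j>n}|c_j|\omega_j .$$

If $n\ge2$, some choice of the first $n-1$ signs gives $|f|\ge\frac12\sum_{j<n}|c_j|$ for $\omega_n<u<\omega_{n-1}$. This happens on a set of measure $2^{1-n}(\omega_{n-1}-\omega_n)\ge t$. Hence $\kappa(t,f)\ge\frac t2\sum_{j<n}|c_j|$. Adding the three estimates proves (8.1).

By (8.1), the closed spans $A_1$ and $A_\infty$ of the $f_j$ in $L_1$ and $L_\infty$ form a $K$-closed couple, isomorphic to $(\ell_1(\omega),\ell_1)$. Consequently
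$$[A_1,A_\infty]_\theta=(A_1,A_\infty)_{\theta,1}\cong\ell_1(\omega^{1-\theta}).$$
Since $(\omega_j)$ is lacunary, this space is strictly smaller than $(A_1,A_\infty)_{\theta,s}$ for every $s>1$. So the analogues of Theorem B(a) and of Theorem A fail for this $K$-closed couple.
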